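\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,enumitem}
\usepackage[margin=2.55cm]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\Pro}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\ba}{\mathbf a}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Ent}{Ent}
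\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rej}{rej}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1:} \emph{#2}}

\title{A short proof of the characterization of testable hypergraph properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Joos, Kim, K\"uhn and Osthus proved that testability, estimability and regular reducibility are equivalent for properties of $k$-uniform hypergraphs. We give a short, self-contained proof of this theorem, which quotes no regularity or counting lemma. Its main step is an entropy argument which glues colourings of small random vertex sets into one colouring of the whole vertex set. The same argument turns a tester into an estimator with polynomial loss, for every fixed $k$.
\end{abstract}
\maketitle

\section{Introduction}

How much can one learn about a huge combinatorial structure from a bounded number of queries? For dense $k$-uniform hypergraphs (\emph{$k$-graphs}), Joos, Kim, K\"uhn and Osthus~\cite{JKKO} determined exactly which properties can be approximately recognized in this way. Here we prove their theorem from first principles.

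We fix $k\geq 2$, and all constants may depend on $k$. A \emph{property} is a class of $k$-graphs which is closed under isomorphism. For $k$-graphs $G,H$ on the same $n$ vertices, let $\dist(G,H):=|G\triangle H|/\binom nk$, and call $G$ and $H$ \emph{$\alpha$-close} if $\dist(G,H)\leq\alpha$. A $k$-graph is \emph{$\alpha$-close to} a property $\bP$ if it is $\alpha$-close to a member of $\bP$. Otherwise it is \emph{$\alpha$-far from} $\bP$.

\begin{definition}[Testability]
An \emph{$(n,\alpha)$-tester} for $\bP$ is a randomized algorithm which makes edge queries to an $n$-vertex $k$-graph $H$, accepts with probability at least $2/3$ when $H\in\bP$, and rejects with probability at least $2/3$ when $H$ is $\alpha$-far from $\bP$. We call $\bP$ \emph{testable} if there is a function $q_k$ such that for all $n\in\N$ and $\alpha\in(0,1)$ some $(n,\alpha)$-tester makes at most $q_k(\alpha)$ queries.
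\end{definition}

\begin{definition}[Estimability]
An \emph{$(n,\alpha,\beta)$-estimator} for $\bP$ is an $(n,\alpha)$-tester which also accepts with probability at least $2/3$ whenever $H$ is $(\alpha-\beta)$-close to $\bP$. We call $\bP$ \emph{estimable} if for all $n\in\N$ and $0<\beta<\alpha<1$ there is such an estimator whose number of queries is bounded in terms of $\alpha$ and $\beta$.
\end{definition}

The systematic study of testable graph properties began with Goldreich, Goldwasser and Ron~\cite{GGR}. Fischer and Newman~\cite{FN} showed that these properties are estimable. Alon, Fischer, Newman and Shapira~\cite{AFNS} showed that they are precisely the \emph{regular reducible} ones, that is, those which can be approximately described by a bounded list of density patterns of Szemer\'edi partitions. The next theorem extends both results to hypergraphs. Regular reducibility for $k$-graphs is defined in Section~\ref{sec:instances}.

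\begin{theorem}[Joos, Kim, K\"uhn and Osthus~\cite{JKKO}]\label{thm:main}
For every $k\geq2$ and every $k$-graph property $\bP$, the following are equivalent:
\begin{itemize}
\item[\rm(a)] $\bP$ is testable;
\item[\rm(b)] $\bP$ is estimable;
\item[\rm(c)] $\bP$ is regular reducible.
\end{itemize}
\end{theorem}

As far as we know, the proof in~\cite{JKKO} is the only previous one. It uses two forms of the regular approximation lemma of R\"odl and Schacht~\cite{RS}, the counting lemma of Kohayakawa, R\"odl and Skokan~\cite{KRS}, and a sampling theorem for regular partitions which is the subject of a separate paper of sixty pages~\cite{JKKO2}. The proof below uses only Hoeffding's inequality, Pinsker's inequality and the basic rules for entropy. It never has to match two different regular partitions of one hypergraph, and the equivalence of (a) and (b) involves no regularity at all. The facts about regularity which are needed for (c) are proved in Section~\ref{sec:regularity}.

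Our main tool is a transfer lemma (Lemma~\ref{lem:transfer}): if two hypergraphs have almost the same samples, then every colouring of one can be imitated on the other. Statements of this kind come from the theory of nondeterministic testing. For graphs they are due to Lov\'asz and Vesztergombi~\cite{LV}. The closest earlier work is that of Karpinski and Mark\'o, who treated hypergraphs first by ultralimits~\cite{KM1} and then effectively, by cut norms and weak regularity~\cite{KM2}.

We deduce the transfer lemma from a gluing lemma (Lemma~\ref{lem:glue}), whose proof combines two known ideas. The first is to condition on a few random variables and then round independently, as in~\cite{BRS,RT} and, for dense constraint satisfaction problems, in~\cite{MR,YZ}. The second is to describe a set by its colours towards some random vertices, one uniformity at a time. This appears in proofs of the Aldous--Hoover theorem (see Austin~\cite{Aus}) and in the regularization of Ishigami~\cite{Ish}. Further debts are recorded where they arise.

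Carenini and Seth~\cite{CS} recently proved that for graphs the step from (a) to (b) has only polynomial cost. They use a weak regularity argument and a subsampling theorem for constraint satisfaction problems. The gluing lemma gives such a bound for every fixed $k$ (Corollary~\ref{cor:poly}).

\medskip

Section~\ref{sec:sketch} gives an overview and Section~\ref{sec:concepts} contains the definitions. Sections~\ref{sec:regularity} and~\ref{sec:reducible} lead from (a) to (c). The gluing and transfer lemmas are proved in Section~\ref{sec:transfer}. We apply them to regularity instances in Section~\ref{sec:repair} and to estimation in Section~\ref{sec:estimable}. Section~\ref{sec:final} completes the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:application} gives the polynomial bound.

\section{Proof sketch}\label{sec:sketch}

Call two $k$-graphs \emph{similar} if their random samples of some large constant size have almost the same distribution. Call $\bP$ \emph{continuous} if every $k$-graph which is similar to a member of $\bP$ is close to $\bP$. A tester cannot tell similar $k$-graphs apart, so testable properties are continuous. We show that continuity implies (b) and is equivalent to (c).

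\subsection{Continuity gives regular reducibility}
Every $k$-graph $H$ is close to one which satisfies a very accurate regularity instance, and such an instance almost determines the distribution of a sample. So if $H\in\bP$, then all $k$-graphs satisfying this instance are similar to $H$, and hence close to $\bP$.

\subsection{Colourings can be transferred}
Suppose $H$ and $H'$ are similar and the small vertex sets of $H$ have been coloured. By coupling samples of $H$ and $H'$, we can copy the colouring onto a random sample of $H'$. Different samples receive unrelated colourings, and we have to glue them together. An entropy argument shows that the colours of the $k$-sets in a sample become almost independent once we know how the smaller sets are coloured together with a few random `anchor' vertices. This information is itself a colouring of sets of size less than $k$, so it can be glued by induction.

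Taking the colouring to be a member of $\bP$ nearest to $H$, we find that similar $k$-graphs have almost the same distance to a continuous property $\bP$. This gives (b).

\subsection{Regularity instances can be transferred}
A regular partition is also a colouring, so we can transfer it from $H$ to $H'$. Any evidence of irregularity in $H'$ is again a colouring, which we can transfer back to $H$. Hence the regularity parameter suffers only a tiny additive loss, and a little random noise removes it. This shows that (c) implies continuity.

\section{Concepts and tools}\label{sec:concepts}

Throughout, $V$ is a set of $n$ vertices, and hypergraphs have vertex set $V$ unless we say otherwise. We write $x=y\pm z$ for $|x-y|\leq z$. Logarithms are natural.

\subsection{Probabilistic tools}
We write $\TV$ for total variation distance and $\Ent$ for Shannon entropy. We use the following standard facts (see~\cite{CT}). Applying the same randomized map to two random variables does not increase their total variation distance. If their relative entropy is $D$, then this distance is at most $\sqrt{D/2}$ (Pinsker's inequality). Since conditioning does not increase entropy, the chain rule gives
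\begin{equation}\label{eq:chain}
\Ent(X_1,\dots,X_N)\geq\sum_{i=1}^N\Ent\big(X_i\mid (X_{\ell})_{\ell\neq i}\big).
\end{equation}

By Hoeffding's inequality~\cite{Hoe}, a sum of at most $n^j$ independent indicator variables differs from its mean by more than $\theta n^j$ with probability at most $2\exp(-2\theta^2n^j)$. For fixed $\theta>0$ and large $n$, this allows a union bound over all $(j-1)$-graphs on $V$, as there are at most $2^{n^{j-1}}$ of them.

\subsection{Colourings and samples}
A \emph{$j$-colouring} $\chi$ of a set $U$ gives each $I\sub U$ with $|I|\leq j$, including the empty set, a colour from a finite palette $\Sigma_{|I|}$. It has \emph{at most $c$ colours} if every palette has size at most $c$. Colourings which we compare always have the same palettes. We write $\chi[W]$ for the restriction of $\chi$ to the subsets of $W$, and $(\chi,\psi)$ for the colouring $I\mapsto(\chi(I),\psi(I))$. For $i\leq k$, we view an $i$-graph as a $k$-colouring in which $\Sigma_i=\{0,1\}$ and all other palettes have one element.

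Let $\chi$ be a $k$-colouring of $U$, and let $f\colon[q]\to U$ be a uniformly random injection. We denote by $\sigma_q(\chi)$ the distribution of the colouring $I\mapsto\chi(f(I))$ of $[q]$, and put
\[
\Delta_q(\chi,\chi'):=\TV(\sigma_q(\chi),\sigma_q(\chi')).
\]
We write $\chi\sim_q\chi'$ if both colourings have at least $q$ vertices and $\Delta_q(\chi,\chi')\leq1/q$. Note that $\chi\sim_m\chi'$ implies $\chi\sim_q\chi'$ for all $q\leq m$. For $k$-graphs, a union bound gives
\begin{equation}\label{eq:edit}
\Delta_q(G,H)\leq q^k\dist(G,H).
\end{equation}

\begin{proposition}\label{prop:sample}
Suppose $q,c\in\N$ and $\gamma>0$, and suppose $p\leq n$ is sufficiently large in terms of these. If $\chi$ is a $k$-colouring of $V$ with at most $c$ colours and $P$ is a uniformly random $p$-subset of $V$, then $\E\,\Delta_q(\chi,\chi[P])\leq\gamma$.
\end{proposition}
\begin{proof}
Fix one of the at most $c^{2^q}$ colourings $\omega$ of $[q]$, and let $X:=\sigma_q(\chi[P])(\omega)$. Then $\E X=\sigma_q(\chi)(\omega)$. Two independent random $q$-subsets of $P$, or of $V$, meet with probability at most $q^2/p$. So both $\E X^2$ and $(\E X)^2$ are within $q^2/p$ of the probability that two random injections $[q]\to V$, conditioned to have disjoint images, both produce $\omega$. Hence $\E|X-\E X|\leq(2q^2/p)^{1/2}$, and we sum over $\omega$.
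\end{proof}

\subsection{Continuous properties}
The next notion is modelled on the analytic characterizations of testable graph properties in~\cite{BCLSSV,LS}.

\begin{definition}[Continuity]\label{def:cont}
A property $\bP$ is \emph{continuous} if for every $\alpha>0$ there is $q\in\N$ such that the following holds for all $k$-graphs $H,H'$ on a common vertex set: if $H\in\bP$ and $H\sim_qH'$, then $H'$ is $\alpha$-close to $\bP$.
\end{definition}

\begin{proposition}\label{prop:cont}
Every testable property is continuous.
\end{proposition}
\begin{proof}
We follow Goldreich and Trevisan~\cite{GT}. We may assume that $\alpha<1$. Let $n\geq q\geq\max\{kq_k(\alpha),4\}$. Run an $(n,\alpha)$-tester on a copy of $H$ whose vertices have been permuted uniformly at random, and reveal the identity of a vertex only when it first occurs in a query. Each new vertex is uniformly distributed among those not yet seen, so the run can be simulated from one draw of $\sigma_q(H)$. Thus the acceptance probability is the mean under $\sigma_q(H)$ of a $[0,1]$-valued function which does not depend on $H$. If $H\in\bP$ and $H\sim_qH'$, then a random copy of $H'$ is accepted with probability at least $2/3-1/4>1/3$. So $H'$ is not $\alpha$-far from $\bP$.
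\end{proof}

\subsection{Regularity instances}\label{sec:instances}
We state the definitions of~\cite{JKKO} in the language of colourings. Let $\ba=(a_1,\dots,a_{k-1})\in\N^{k-1}$ with $a_1\geq k$. An \emph{$\ba$-labelling} of a $k$-graph $H$ is a $k$-colouring $\phi$ of $V$ which has palette $[a_j]$ on the $j$-sets for $1\leq j<k$, and which is the indicator function of $H$ on the $k$-sets. (The empty set has a fixed colour.) We call its colours \emph{labels} and write $V_i$ for the set of vertices with label $i$. Given vertices $v_i\in V_i$, we put $v_I:=\{v_i:i\in I\}$. Sets of this form are \emph{crossing}.

Let $2\leq j\leq k$. A \emph{$j$-address} $x$ consists of a $j$-set $\Lambda\sub[a_1]$ and a label $x_I\in[a_{|I|}]$ for each $I\subsetneq\Lambda$ with $|I|\geq2$. Its \emph{cell} $C_\phi(x)$ is the family of all sets $v_\Lambda$ such that $\phi(v_I)=x_I$ for all these $I$. So the cells partition the crossing $j$-sets. We put $N(x):=\prod_{i\in\Lambda}|V_i|$. For a $(j-1)$-graph $F$, let $\cK_j(F)$ be the family of $j$-sets whose $(j-1)$-subsets all lie in $F$. The families $C_\phi(x)\cap\cK_j(F)$ are the \emph{subcells} of $C_\phi(x)$.

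A \emph{density function} $d$ maps the $k$-addresses to $[0,1]$. It prescribes a distribution $d(x,\cdot)$ of labels for every address: we set $d(x,b):=1/a_j$ if $x$ is a $j$-address with $j<k$, and $d(x,1):=d(x)$, $d(x,0):=1-d(x)$ if $x$ is a $k$-address. The \emph{discrepancy} of a label $b$ on $S\sub C_\phi(x)$ is
\[
\disc_\phi(S,b):=|S\cap\phi^{-1}(b)|-d(x,b)|S|.
\]
Finally, fix any function $\epsilon_*\colon\N\to(0,1]$ with $\epsilon_*(t)\leq t^{-4^k}$ for all $t$.

\begin{definition}[Regularity instance]\label{def:instance}
A \emph{regularity instance} $R=(\epsilon,\ba,d)$ consists of $\ba$ and $d$ as above and a number $0<\epsilon\leq\epsilon_*(\|\ba\|_\infty)$. Its \emph{complexity} is $1/\epsilon$. A $k$-graph \emph{satisfies} $R$ if it has an $\ba$-labelling $\phi$, called a \emph{witness}, for which the following conditions {\rm(R1)}, \dots, {\rm(R$k$)} hold.
\begin{itemize}[leftmargin=3em]
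\item[\rm(R1)] The classes $V_1,\dots,V_{a_1}$ are nonempty and their sizes differ by at most one.
\item[\rm(R$j$)] (For $2\leq j\leq k$.) If $x$ is a $j$-address and $S$ is a subcell of $C_\phi(x)$ with $|S|\geq\epsilon|C_\phi(x)|$, then $|\disc_\phi(S,b)|\leq\epsilon|S|$ for every label $b$.
\end{itemize}
\end{definition}

This agrees with the definition in~\cite{JKKO}, by the following dictionary. For $j<k$, the sets $C_\phi(x)\cap\phi^{-1}(b)$ are the classes of the $j$th partition in a labelled family of partitions. The cell $C_\phi(x)$ is the set of cliques of the polyad with address $x$, and the subcells are the sets of cliques of the subgraphs of this polyad. So (R$j$) says that every class is $(\epsilon,1/a_j)$-regular with respect to its polyad, and (R$k$) says that $H$ is $(\epsilon,d(x))$-regular with respect to the polyad of $x$. The requirement that a nonempty cell splits into $a_j$ nonempty classes follows from (R$j$), as $\epsilon<1/a_j$. Labels of non-crossing sets play no role. Every threshold function allowed in~\cite{JKKO} satisfies our condition on $\epsilon_*$.

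\begin{definition}[Regular reducible]\label{def:reducible}
A property $\bP$ is \emph{regular reducible} if for each $\beta>0$ there is $r\in\N$ as follows. For each $n\geq k$ there is a set $\cR$ of at most $r$ regularity instances of complexity at most $r$ such that, for all $n$-vertex $k$-graphs $H$ and all $\alpha>\beta$,
\begin{enumerate}[label=\rm(\roman*)]
\item if $H\in\bP$, then $H$ is $\beta$-close to satisfying some $R\in\cR$;
\item if $H$ is $\alpha$-far from $\bP$, then $H$ is $(\alpha-\beta)$-far from satisfying each $R\in\cR$.
\end{enumerate}
\end{definition}

\section{Regular labellings: counting and approximation}\label{sec:regularity}

\subsection{Counting}
Call an $\ba$-labelling $\phi$ \emph{$(\eta,d)$-uniform} if (R1) holds and $|\disc_\phi(S,b)|\leq\eta N(x)$ for all addresses $x$, all subcells $S$ of $C_\phi(x)$ and all labels $b$. A witness for $(\epsilon,\ba,d)$ is $(\epsilon,d)$-uniform, because the trivial bound $|\disc_\phi(S,b)|\leq|S|$ covers the small subcells. The next lemma is a form of the dense counting lemma of~\cite{KRS}.

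\begin{lemma}[Counting lemma]\label{lem:count}
Suppose $\phi$ is $(\eta,d)$-uniform. Suppose $\cD$ is a family of subsets of $[a_1]$, with sizes between $2$ and $k$, which is closed under taking subsets of size at least $2$. Prescribe a label $b_I$ for each $I\in\cD$, and let $x(I)$ be the address formed by $I$ and the labels prescribed for its proper subsets. If the vertices $v_i\in V_i$ are independent and uniformly random, then
\[
\Pro\big[\phi(v_I)=b_I\text{ for all }I\in\cD\big]=\prod_{I\in\cD}d(x(I),b_I)\pm|\cD|\eta.
\]
\end{lemma}
\begin{proof}
We use induction on $|\cD|$, the case $\cD=\emptyset$ being trivial. Let $I$ be a largest member of $\cD$, and let $\cE$ be the event that the conditions for all other members hold. Fix the vertices $v_i$ with $i\notin I$. Let $F$ consist of all sets $v_{I\sm\{i\}}$, for $i\in I$, which satisfy every condition that does not involve $v_i$. Each other member of $\cD$ misses some $i\in I$. So $\cE$ holds if and only if $v_I$ lies in the subcell $C_\phi(x(I))\cap\cK_{|I|}(F)$. Applying uniformity to this subcell and averaging over the fixed vertices, we obtain
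\[
\Pro[\cE\text{ and }\phi(v_I)=b_I]=d(x(I),b_I)\,\Pro[\cE]\pm\eta.
\]
Now apply the induction hypothesis to $\cD\sm\{I\}$.
\end{proof}

\begin{corollary}\label{cor:count}
Suppose $R=(\epsilon,\ba,d)$ is a regularity instance, and let $t:=\|\ba\|_\infty$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\phi$ is $(\epsilon,d)$-uniform, then $|C_\phi(x)|\geq\epsilon N(x)$ for every address $x$.
\item Every $(\epsilon^3,d)$-uniform labelling is a witness for $R$.
\item Suppose $k\leq q\leq a_1$ and $n$ is sufficiently large in terms of $a_1$. If $G$ and $G'$ both satisfy $R$, then $\Delta_q(G,G')\leq2q^2/a_1+(2t)^{2^q}\epsilon$.
\end{enumerate}
\end{corollary}
\begin{proof}
Lemma~\ref{lem:count} gives $|C_\phi(x)|/N(x)\geq t^{-2^k}-2^k\epsilon$. This is at least $\epsilon$, since $t\geq2$ and $\epsilon\leq t^{-4^k}$. So (i) holds. By (i), a subcell $S$ with $|S|\geq\epsilon|C_\phi(x)|$ has $\epsilon^3N(x)\leq\epsilon|S|$, which gives (ii).

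For (iii), take a witness for $G$. Choose a uniformly random injection $g\colon[q]\to[a_1]$, and then independent uniformly random vertices $f(i)\in V_{g(i)}$. As $n\to\infty$, the classes visited by a uniformly random injection $[q]\to V$ become independent and uniform. So for large $n$ such an injection is within total variation distance $q^2/a_1$ of $f$. Given $g$, there are at most $t^{2^q}$ patterns of labels on the image of $f$. By Lemma~\ref{lem:count}, $R$ determines the probability of each of them up to an error of $2^q\epsilon$. The same applies to $G'$, and (iii) follows.
\end{proof}

\subsection{Approximation}
We next show that any colouring of the $j$-sets is close to a function of quasirandom labels. This is a finite counterpart of the separable realizations of Elek and Szegedy~\cite{ES}. The proof starts with an energy increment on two scales, as in Tao~\cite{Tao}. The induction is simple because condition (L2) for the $i$-sets does not mention the labels of smaller sets.

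\begin{lemma}\label{lem:labels}
For all $j,c\in\N$, $\nu\in(0,1)$ and $\delta\colon\N\to(0,1]$ there is $T=T(j,c,\nu,\delta)$ such that the following holds for all sufficiently large $n$. For every $\chi\colon\binom Vj\to[c]$ there are an integer $a\in[1/\nu,T]$, a label $\lambda(I)\in[a]$ for each $I\sub V$ with $1\leq|I|\leq j$, and a map $\chi^*\colon\binom Vj\to[c]$ such that
\begin{enumerate}[label=\rm(L\arabic*),leftmargin=3em]
\item the vertex labels split $V$ into $a$ classes whose sizes differ by at most one;
\item $|\cK_i(F)\cap\lambda^{-1}(b)|=|\cK_i(F)|/a\pm\delta(a)n^i$ for all $2\leq i\leq j$, all $(i-1)$-graphs $F$ and all $b\in[a]$;
\item $\chi^*$ differs from $\chi$ on at most $\nu\binom nj$ sets, and $\chi^*(e)$ depends only on the isomorphism type of $\lambda[e]$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $j$. For $j=1$, sort the vertices by colour and cut the list into $a:=\lceil2c/\nu\rceil$ almost equal blocks. Label each vertex by its block, and let $\chi^*$ give it the colour of the first vertex of this block. Fewer than $c$ blocks contain a change of colour, so at most $2cn/a\leq\nu n$ vertices are recoloured.

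Now let $j\geq2$. Put $\eta:=\nu/(2j+8c^2)$ and $\delta_s:=\min\{\delta(a):a\leq T(j-1,2^s,\eta,\delta)\}$ for $s\geq0$.

\step{1}{Two partitions of the $j$-sets.}
Let $e$ be a uniformly random $j$-set, and let $g(e)\in\mathbb R^c$ be the standard basis vector indexed by $\chi(e)$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|:=(\E|\cdot|^2)^{1/2}$. Given $(j-1)$-graphs $F_1,\dots,F_s$, let $\cB_s$ be the partition of $\binom Vj$ generated by $\cK_j(F_1),\dots,\cK_j(F_s)$, and let $g_s:=\E[g\mid\cB_s]$. Choose $F_1,F_2,\dots$ greedily, so that $F_{s+1}$ maximizes $\|g_{s+1}-g_s\|$. These increments are orthogonal, so $\sum_{s\geq0}\|g_{s+1}-g_s\|^2\leq1$.

Cut the non-negative integers into consecutive intervals, where an interval starting at $s$ has length $\lceil\delta_s^{-2}\rceil$. One of the first $\lceil\eta^{-2}\rceil$ intervals contributes at most $\eta^2$ to the sum. Let $s$ be its first element, and let $s'$ be its element with the smallest contribution. Then
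\begin{equation}\label{eq:energy}
\|g_{s'}-g_s\|\leq\eta\qquad\text{and}\qquad\|g_{s'+1}-g_{s'}\|\leq\eta\delta_s.
\end{equation}

\step{2}{The labels.}
Colour each $(j-1)$-set by recording which of $F_1,\dots,F_s$ contain it, and apply the induction hypothesis with parameters $2^s,\eta,\delta$. We obtain $a\geq1/\eta$ with $\delta(a)\geq\delta_s$, labels for the sets of size less than $j$, and a modified colouring, which describes $(j-1)$-graphs $F_1^*,\dots,F_s^*$. Both $s$ and $a$ are bounded in terms of $j,c,\nu,\delta$.

For a probability vector $y\in\mathbb R^c$, cut $[0,1)$ into consecutive half-open intervals $I_1(y),\dots,I_c(y)$ of lengths $y_1,\dots,y_c$. Independently for each $j$-set $e$, choose a uniformly random point $u(e)$ in the nonempty interval $I_{\chi(e)}(g_{s'}(e))$, and set $\lambda(e):=\lfloor au(e)\rfloor+1$. Note that if $e$ is uniformly random in a part of $\cB_{s'}$, then $u(e)$ is uniformly distributed on $[0,1)$.

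\step{3}{Condition {\rm(L2)} for $i=j$.}
Fix $b\in[a]$ and $K=\cK_j(F)$. Let $w(e)\in[0,1]^c$ record which proportion of each interval $I_\ell(g_{s'}(e))$ lies in $[(b-1)/a,b/a)$, with entry $0$ for an empty interval. Given $e$, the probability that $\lambda(e)=b$ is $\langle g(e),w(e)\rangle$. Moreover, $w$ is constant on the parts of $\cB_{s'}$, and $\langle g_{s'},w\rangle=1/a$ everywhere. Let $g'$ be the conditional expectation of $g$ on the partition generated by $\cB_{s'}$ and $K$. By the greedy choice of $F_{s'+1}$ and~\eqref{eq:energy},
\[
\big|\E\big[\mathbf 1_K(\langle g,w\rangle-1/a)\big]\big|
=\big|\E\big[\mathbf 1_K\langle g'-g_{s'},w\rangle\big]\big|
\leq\sqrt c\,\|g'-g_{s'}\|\leq\sqrt c\,\eta\delta_s\leq\delta(a)/2.
\]
So $|K\cap\lambda^{-1}(b)|$ has mean $|K|/a\pm\delta(a)n^j/2$. By Hoeffding's inequality and a union bound over $F$ and $b$, condition (L2) holds with probability $1-o(1)$.

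\step{4}{Condition {\rm(L3)}.}
The vector $g_s(e)$ is a function of the set $\{i\in[s]:e\in\cK_j(F_i)\}$. Extend this function arbitrarily to a map from all subsets of $[s]$ to probability vectors, and let $g^*(e)$ be its value at $\{i\in[s]:e\in\cK_j(F_i^*)\}$. Then $\Pro[g^*(e)\neq g_s(e)]\leq j\eta$. Let $\chi^*(e)$ be the index $\ell$ for which $(\lambda(e)-1)/a\in I_\ell(g^*(e))$. By the induction hypothesis, this depends only on the isomorphism type of $\lambda[e]$.

Suppose $g^*(e)=g_s(e)$ but $\chi^*(e)\neq\chi(e)$. Then $u(e)$ is within $1/a+\sqrt c\,|g_s(e)-g_{s'}(e)|$ of an end of the interval $I_\ell(g_{s'}(e))$ containing it. On each part of $\cB_{s'}$, the vectors $g_s$ and $g_{s'}$ are constant and $u(e)$ is uniform. Hence, by~\eqref{eq:energy},
\[
\Pro[\chi^*(e)\neq\chi(e)]\leq j\eta+2c(\eta+\sqrt c\,\eta)\leq\nu/2.
\]
By Markov's inequality, (L3) holds with probability at least $1/2$. So some choice of the points $u(e)$ gives both (L2) and (L3).
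\end{proof}

This yields the regular approximation lemma of R\"odl and Schacht~\cite{RS} in the following form.

\begin{corollary}\label{cor:approx}
Suppose $0<\nu\leq1/k$ and $\epsilon\colon\N\to(0,1]$ satisfies $\epsilon\leq\epsilon_*$. Then there is a finite set $\mathbf I$ of regularity instances of the form $(\epsilon(a),(a,\dots,a),d)$ with $a\geq1/\nu$ such that every sufficiently large $k$-graph $H$ is $\nu$-close to satisfying a member of $\mathbf I$.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem:labels} to $H$ with $j=k$, $c=2$ and $\delta(a):=\epsilon(a)^3/(3a(2a)^k)$. Let $G$ be the $k$-graph described by $\chi^*$, and let $\phi$ be the labelling of $G$ which agrees with $\lambda$ on the nonempty sets of size less than $k$.

Let $S$ be a subcell of a $j$-address. If $j\geq3$, then $S=\cK_j(F)$, where $F$ consists of the $(j-1)$-subsets of the members of $S$. If $j=2$, then $S=\cK_2(A\cup B)\sm(\cK_2(A)\cup\cK_2(B))$ for some disjoint $A,B\sub V$. In both cases (L2) shows that $\lambda$ takes each value $|S|/a\pm3\delta(a)n^j$ times on $S$.

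On the cell of a $k$-address $x$, the isomorphism type of $\lambda[e]$ is determined by $\lambda(e)$. So by (L3) there is $B_x\sub[a]$ such that a set $e\in C_\phi(x)$ lies in $G$ if and only if $\lambda(e)\in B_x$. Put $d(x):=|B_x|/a$. Then all discrepancies on subcells of a $j$-address $x$ are at most $3a\delta(a)n^j\leq\epsilon(a)^3N(x)$ in absolute value. By Corollary~\ref{cor:count}(ii), $G$ satisfies $(\epsilon(a),(a,\dots,a),d)$. Only finitely many instances arise, as $a\leq T$ and the values of $d$ are multiples of $1/a$.
\end{proof}

\section{Continuous properties are regular reducible}\label{sec:reducible}

\begin{lemma}\label{lem:reducible}
Every continuous property $\bP$ is regular reducible.
\end{lemma}
\begin{proof}
Given $\beta>0$, choose $q\geq\max\{k,1/\beta\}$ as in Definition~\ref{def:cont} with $\alpha=\beta$. Put
\[
\nu:=q^{-k-1}/4\qquad\text{and}\qquad\epsilon(a):=\min\{\epsilon_*(a),\nu(2a)^{-2^q}\}.
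\]
Let $\mathbf I$ be given by Corollary~\ref{cor:approx}, and let $n_0$ be sufficiently large.

For $n>n_0$, let $\cR$ consist of those $R\in\mathbf I$ for which some $n$-vertex member of $\bP$ is $\nu$-close to satisfying $R$. Then Definition~\ref{def:reducible}(i) holds, as $\nu\leq\beta$. Suppose $G'$ satisfies some $R\in\cR$. Choose $H\in\bP$ and $G$ satisfying $R$ with $\dist(H,G)\leq\nu$. By~\eqref{eq:edit} and Corollary~\ref{cor:count}(iii),
\[
\Delta_q(H,G')\leq\Delta_q(H,G)+\Delta_q(G,G')\leq q^k\nu+2q^2\nu+\nu\leq1/q.
\]
So $G'$ is $\beta$-close to $\bP$. By the triangle inequality, this gives Definition~\ref{def:reducible}(ii).

For $k\leq n\leq n_0$, let $\cR$ contain the instance $(\epsilon_*(n),(n,1,\dots,1),d_H)$ for each $H\in\bP$ on $[n]$. Here the $k$-addresses correspond to the $k$-subsets of $[n]$, and $d_H$ is the indicator function of $H$. Every cell of an $n$-vertex witness consists of one set, so an $n$-vertex $k$-graph satisfies this instance if and only if it is isomorphic to $H$. Thus (i) and (ii) hold again. In total we have used finitely many instances, so a suitable $r$ exists.
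\end{proof}

\section{Colourings transfer between similar hypergraphs}\label{sec:transfer}

The following lemma is the heart of the proof. It assumes no consistency between the colourings of different sets $M$.

\begin{lemma}[Gluing lemma]\label{lem:glue}
For all integers $j\geq-1$, $q\geq\max\{j,1\}$, $c\geq2$ and all $\gamma\in(0,1)$ there is $m_0=m_0(j,q,c,\gamma)\geq q$ such that the following holds for $n\geq m\geq m_0$. Suppose $M$ is a uniformly random $m$-subset of $V$. Suppose $\xi$ is a random $j$-colouring of $M$, with fixed palettes of size at most $c$, which may depend on $M$ in any way. Given $(M,\xi)$, let $Q$ be a uniformly random $q$-subset of $M$. Then there is a random $j$-colouring $\psi$ of $V$, independent of $Q$, such that
\[
\TV\big((Q,\xi[Q]),(Q,\psi[Q])\big)\leq\gamma.
\]
For fixed $j$, the number $m_0$ is bounded by a polynomial in $q$, $\log c$ and $1/\gamma$.
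\end{lemma}
\begin{proof}
We use induction on $j$. A $(-1)$-colouring colours nothing, so $m_0:=q$ works for $j=-1$. For $j\geq0$, put
\[
N:=\binom qj,\qquad L:=\lceil5N\gamma^{-2}\log c\rceil,\qquad
m_0:=m_0\big(j-1,q,c^{(qL+1)^j},\gamma/3\big)+\lceil3q^2L/\gamma\rceil.
\]
This recursion gives the polynomial bound. For a set $A\sub M$ of \emph{anchors}, define a $(j-1)$-colouring $\xi_A$ of $M\sm A$ by
\[
\xi_A(J):=\big(\xi(J\cup B):B\sub A,\ |J\cup B|\leq j\big).
\]
Given $A$, it has at most $c^{(|A|+1)^j}$ colours. If $e\sub M\sm A$ is a $j$-set, then $\xi_A[e]$ records exactly the colours in $\xi[A\cup e]$ other than $\xi(e)$.

\step{1}{The number of anchors.}
Given $(M,\xi)$, choose disjoint sets $A,e\sub M$ of sizes $s$ and $j$ uniformly at random, and let
\[
h(s):=\Ent\big(\xi(e)\mid A,e,\xi_A[e]\big)\in[0,\log c].
\]
Consider the values of $h$ at $0,q-j,\dots,L(q-j)$. Their $L$ consecutive differences sum to at most $\log c$, so we can fix $s\leq(L-1)(q-j)$ with
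\begin{equation}\label{eq:plateau}
h(s)-h(s+q-j)\leq(\log c)/L.
\end{equation}
For this $s$, let $\pi(\cdot\mid z)$ be the distribution of $\xi(e)$ given that $(A,e,\xi_A[e])=z$. If $z$ has probability zero, choose this distribution arbitrarily.

\step{2}{The colours of the $j$-sets are almost independent.}
Given $(M,\xi)$, choose disjoint sets $A,Q\sub M$ of sizes $s$ and $q$ uniformly at random. Then $(M,\xi,Q)$ is distributed as in the statement. Let
\[
Z:=(A,Q,\xi_A[Q])\qquad\text{and}\qquad W:=(\xi(e))_{e\in\binom Qj}.
\]
Generate $W'$ from $Z$ by giving each $e\in\binom Qj$ an independent colour with distribution $\pi(\cdot\mid A,e,\xi_A[e])$. The relative entropy of $(Z,W)$ with respect to $(Z,W')$ is
\[
D=\E\sum_{e\in\binom Qj}\log\frac1{\pi(\xi(e)\mid A,e,\xi_A[e])}-\Ent(W\mid Z).
\]
Let $e$ be a uniformly random $j$-subset of $Q$. Then $(A,e)$ is distributed as in Step~1, so the first term equals $Nh(s)$. Applying~\eqref{eq:chain} for each value of $Z$, we obtain
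\[
\Ent(W\mid Z)\geq N\Ent\Big(\xi(e)\Bigm| Z,e,(\xi(e'))_{e'\in\binom Qj\sm\{e\}}\Big)=Nh(s+q-j).
\]
To see the equality, put $A':=(A\cup Q)\sm e$. The conditioning reveals $A'$, $e$ and all colours in $\xi[A'\cup e]$ other than $\xi(e)$. Beyond this it reveals only the subset $A$ of $A'$, which is uniformly random given $(M,\xi,A',e)$. So $D\leq N(\log c)/L\leq\gamma^2/5$ by~\eqref{eq:plateau}, and Pinsker's inequality gives
\begin{equation}\label{eq:pinsker}
\TV\big((Z,W),(Z,W')\big)\leq\gamma/3.
\end{equation}

\step{3}{Gluing the smaller sets.}
Condition on $A$. Then $M\sm A$ is a uniformly random $(m-s)$-subset of $V\sm A$, it carries the random colouring $\xi_A$, and given these, $Q$ is a uniformly random $q$-subset of $M\sm A$. So for each $A$, the induction hypothesis gives a random $(j-1)$-colouring $\psi_A$ of $V\sm A$, independent of $Q$ given $A$. Averaging over $A$, we have
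\begin{equation}\label{eq:induction}
\TV\big(Z,(A,Q,\psi_A[Q])\big)\leq\gamma/3.
\end{equation}
Now define $\psi$ as follows. If $J\sub V\sm A$ and $|J|<j$, let $\psi(J)$ be the entry of $\psi_A(J)$ indexed by $B=\emptyset$. Give each $j$-set $e\sub V\sm A$ an independent colour with distribution $\pi(\cdot\mid A,e,\psi_A[e])$. Give fixed colours to the sets which meet $A$.

This rule produces $(Q,\psi[Q])$ from $(A,Q,\psi_A[Q])$. By~\eqref{eq:pinsker}, the same rule applied to $Z$ produces a pair within distance $\gamma/3$ of $(Q,\xi[Q])$. So~\eqref{eq:induction} shows that $(Q,\xi[Q])$ and $(Q,\psi[Q])$ are within distance $2\gamma/3$. Here, given $(A,\psi)$, the set $Q$ is a uniformly random $q$-subset of $V\sm A$. Replacing it by an independent uniformly random $q$-subset of $V$ costs at most $qs/n\leq\gamma/3$.
\end{proof}

\begin{lemma}[Transfer lemma]\label{lem:transfer}
For all $q,c\geq2$ there is $m\geq q$ such that the following holds. Suppose $\chi,\chi',\psi$ are $k$-colourings of $V$ with at most $c$ colours and $\chi\sim_m\chi'$. Then there is a $k$-colouring $\psi'$ of $V$, with the palettes of $\psi$, such that $(\chi,\psi)\sim_q(\chi',\psi')$.
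\end{lemma}
\begin{proof}
Let $\gamma:=1/(4q)$. Choose $p\geq k$ as in Proposition~\ref{prop:sample} for $q,c^2,\gamma$, and let $m\geq\max\{m_0(k,p,c,\gamma),4q\}$. As $\chi\sim_m\chi'$, we can couple two uniformly random injections $f,f'\colon[m]\to V$ so that, with probability at least $1-\gamma$, we have $\chi(f(I))=\chi'(f'(I))$ for all $I$. Colour $M:=f'([m])$ by $\xi(f'(I)):=\psi(f(I))$. Let $P_0$ be an independent uniformly random $p$-subset of $[m]$, and put $P:=f'(P_0)$. For a colouring $\zeta$ of $P$, let
\[
\Phi(P,\zeta):=\Delta_q\big((\chi,\psi),(\chi'[P],\zeta)\big)\in[0,1].
\]
When the coupling succeeds, $(\chi'[P],\xi[P])$ is isomorphic to $(\chi,\psi)[f(P_0)]$. Hence $\E\,\Phi(P,\xi[P])\leq2\gamma$ by Proposition~\ref{prop:sample}. So Lemma~\ref{lem:glue} gives a random colouring $\psi'$ of $V$, independent of $P$, with $\E\,\Phi(P,\psi'[P])\leq3\gamma$. Applying Proposition~\ref{prop:sample} to each outcome of $(\chi',\psi')$, we conclude that
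\[
\E\,\Delta_q\big((\chi,\psi),(\chi',\psi')\big)\leq4\gamma=1/q.
\]
Thus some outcome of $\psi'$ is as required.
\end{proof}

For $q\geq k$, the distance $\dist(H,G)$ is the probability of an event under $\sigma_q((H,G))$. So the transfer lemma has the following special case.

\begin{corollary}\label{cor:transfer}
For every $q\geq k$ there is $m$ such that for all $k$-graphs $H,H',G$ on $V$ with $H\sim_mH'$ there is a $k$-graph $G'$ with $G\sim_qG'$ and $\dist(H',G')\leq\dist(H,G)+1/q$.\qed
\end{corollary}

\section{Similar hypergraphs nearly satisfy the same regularity instances}\label{sec:repair}

In the next lemma the parameter $\epsilon$ of the instance has to be preserved exactly. Two applications of the transfer lemma preserve it up to a small additive error. We then remove this error by random relabelling, as is done in~\cite{JKKO} (see~\cite{AFNS} for graphs).

\begin{lemma}\label{lem:instance}
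For all $r\in\N$ and $\nu>0$ there is $q$ such that the following holds. Suppose $H$ satisfies a regularity instance $R$ of complexity at most $r$, and $H\sim_qH'$. Then $H'$ is $\nu$-close to satisfying $R$.
\end{lemma}
\begin{proof}
Put $\kappa:=(2r)^{-k-1}$ and $K:=18r^2/\kappa$. Choose $\delta>0$ sufficiently small in terms of $r$ and $\nu$. Then choose $q_1\geq\max\{k,1/\delta\}$, $q_2$ and $q$ in this order, each sufficiently large. Recall that $n\geq q$.

Let $\phi$ be a witness that $H$ satisfies $R=(\epsilon,\ba,d)$. We have $\|\ba\|_\infty\leq1/\epsilon\leq r$. So by Corollary~\ref{cor:count}(i), every $j$-address $x$ satisfies
\begin{equation}\label{eq:cell}
|C_\phi(x)|\geq\kappa n^j.
\end{equation}
We say that an $\ba$-labelling $\psi$ of some $k$-graph \emph{$\theta$-imitates $\phi$ at level $j$} if for every $j$-address $x$, every label $b$ and every subcell $S$ of $C_\psi(x)$, there is a subcell $S_0$ of $C_\phi(x)$ such that the triples
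\[
\big(|C_\psi(x)|,\,|S|,\,\disc_\psi(S,b)\big)\qquad\text{and}\qquad\big(|C_\phi(x)|,\,|S_0|,\,\disc_\phi(S_0,b)\big)
\]
differ by at most $\theta n^j$ in each entry. If $S=C_\psi(x)\cap\cK_j(F)$, then each entry of the first triple is a sum over all $j$-sets $J$. Its terms depend only on the isomorphism type of $(\psi,F)[J]$ and lie in a fixed interval of length one. In particular,
\begin{equation}\label{eq:stable}
\text{\emph{relabelling at most $\rho n^i$ sets of size $i<j$ increases $\theta$ by at most $\rho$.}}
\end{equation}

\step{1}{Transfer in both directions.}
Apply Lemma~\ref{lem:transfer} to $H$, $H'$ and the labels of the sets of size less than $k$. This gives an $\ba$-labelling $\psi$ of $H'$ with $\psi\sim_{q_2}\phi$. By Lemma~\ref{lem:transfer} again, for every $2\leq j\leq k$ and every $(j-1)$-graph $F$ there is a $(j-1)$-graph $F_0$ with $(\psi,F)\sim_{q_1}(\phi,F_0)$. By the above description of the triples, $\psi$ therefore $\delta$-imitates $\phi$ at all levels.

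The distributions of the label of a random vertex under $\psi$ and $\phi$ are within distance $\delta$. So by relabelling at most $\delta n$ vertices, we can give each vertex class of $\psi$ the size it has under $\phi$. Now $\psi$ satisfies (R1), and by~\eqref{eq:stable} it $2\delta$-imitates $\phi$ at all levels.

\step{2}{Repair.}
We treat $j=2,\dots,k$ in turn. Suppose that $\psi$ satisfies (R$i$) for all $i<j$, and that it $\theta$-imitates $\phi$ at levels $j,\dots,k$, where $\theta:=2\delta(K+1)^{j-2}$. Put $\rho:=K\theta$. By the choice of $\delta$, we have $\theta\leq\kappa/2$ and $\rho\leq\min\{1,\nu k^{-k}\}$.

Let $x$ be a $j$-address, let $b$ be a label, and let $S$ be a subcell of $C_\psi(x)$ with $|S|\geq\epsilon|C_\psi(x)|$. Then $|S|\geq\epsilon\kappa n^j/2$ by~\eqref{eq:cell}. The corresponding subcell $S_0$ has $|S_0|\geq\epsilon|C_\phi(x)|-2\theta n^j$. Adding one edge to the $(j-1)$-graph which defines $S_0$ adds at most $n\leq\theta n^j$ sets to $S_0$. So there is a subcell $S_1\supseteq S_0$ with $|S_1|\geq\epsilon|C_\phi(x)|$ and $|S_1\sm S_0|\leq3\theta n^j$. Since $\phi$ is a witness,
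\begin{equation}\label{eq:almost}
|\disc_\psi(S,b)|\leq|\disc_\phi(S_1,b)|+4\theta n^j\leq\epsilon|S_1|+4\theta n^j\leq\epsilon|S|+8\theta n^j.
\end{equation}

Select each crossing $j$-set independently with probability $\rho$, and give each selected set a fresh label with distribution $d(x,\cdot)$, where $x$ is the address of its cell. This does not affect the cells and subcells of $j$-addresses, or the conditions (R$i$) with $i<j$. The mean of each new discrepancy at level $j$ is $1-\rho$ times the old one. By Hoeffding's inequality and a union bound, there is an outcome in which at most $\rho n^j$ sets are selected and all these discrepancies on subcells are within $\theta n^j$ of their means. By~\eqref{eq:almost}, for $S$ and $b$ as above we now have
\[
|\disc_\psi(S,b)|\leq(1-\rho)\epsilon|S|+9\theta n^j\leq\epsilon|S|,
\]
because $\rho\epsilon|S|\geq K\theta\epsilon^2\kappa n^j/2\geq9\theta n^j$. So (R$j$) holds. By~\eqref{eq:stable}, the new labelling $(K+1)\theta$-imitates $\phi$ at all higher levels, and we can continue.

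At the end, $\psi$ is a witness for $R$. Only the round $j=k$ has changed $H'$, and it has changed at most $\rho n^k\leq\nu\binom nk$ of the $k$-sets.
\end{proof}

\section{Continuous properties are estimable}\label{sec:estimable}

\begin{lemma}\label{lem:estimable}
Every continuous property $\bP$ is estimable.
\end{lemma}
\begin{proof}
Let $0<\beta<\alpha<1$. Choose $q\geq\max\{k,2/\beta\}$ as in Definition~\ref{def:cont} for $\beta/2$, and choose $m$ as in Corollary~\ref{cor:transfer}. Then
\begin{equation}\label{eq:distance}
\text{\emph{if $H$ is $(\alpha-\beta)$-close to $\bP$ and $H\sim_mH'$, then $H'$ is $\alpha$-close to $\bP$.}}
\end{equation}
Indeed, take $G\in\bP$ with $\dist(H,G)\leq\alpha-\beta$. The $k$-graph $G'$ given by Corollary~\ref{cor:transfer} is $(\alpha-\beta/2)$-close to $H'$, and by continuity it is $(\beta/2)$-close to $\bP$.

Choose $p$ as in Proposition~\ref{prop:sample} for $m$, $2$ and $1/(6m)$. Let $H'$ be the input. If $n<p$, the estimator reads all of $H'$. Otherwise it reads $H'[P]$ for a uniformly random $p$-set $P$. It accepts if and only if some $k$-graph $H$ on $V$ which is $(\alpha-\beta)$-close to $\bP$ has $\Delta_m(H,H'[P])\leq1/(2m)$. This takes at most $\binom pk$ queries. (If $\bP$ is decidable, as is assumed in~\cite{JKKO}, the decision can be made by exhaustive search.)

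By Markov's inequality, $\Delta_m(H',H'[P])\leq1/(2m)$ with probability at least $2/3$. Suppose this happens. If $H'$ is $(\alpha-\beta)$-close to $\bP$, then the estimator accepts, as we may take $H=H'$. Conversely, if it accepts, then $H\sim_mH'$, so $H'$ is $\alpha$-close to $\bP$ by~\eqref{eq:distance}.
\end{proof}

\section{Regular reducible properties are continuous}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every estimator is a tester, so (b) implies (a). By Proposition~\ref{prop:cont}, (a) implies continuity. By Lemmas~\ref{lem:estimable} and~\ref{lem:reducible}, continuity implies (b) and (c). So it suffices to show that (c) implies continuity.

Suppose $\bP$ is regular reducible and $\alpha>0$. Let $\beta:=\alpha/4$, and let $r$ be as in Definition~\ref{def:reducible}. Choose $q\geq\max\{k,1/\beta\}$ as in Lemma~\ref{lem:instance} with $\nu=\beta$, and then $m$ as in Corollary~\ref{cor:transfer}.

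Suppose $H\in\bP$ and $H\sim_mH'$. By Definition~\ref{def:reducible}(i), $H$ is $\beta$-close to a $k$-graph $G$ which satisfies some $R\in\cR$. By Corollary~\ref{cor:transfer}, $H'$ is $2\beta$-close to a $k$-graph $G'$ with $G\sim_qG'$. By Lemma~\ref{lem:instance}, $G'$ is $\beta$-close to satisfying $R$. As $3\beta=\alpha-\beta$, the $k$-graph $H'$ is $(\alpha-\beta)$-close to satisfying $R$. So Definition~\ref{def:reducible}(ii) shows that $H'$ is $\alpha$-close to $\bP$.
\end{proof}

\section{An application}\label{sec:application}

The estimator in Section~\ref{sec:estimable} learns the whole distribution of a sample, which is wasteful. One can do better by applying the gluing lemma directly to the penalized distance of Carenini and Seth~\cite{CS}. For $k=2$, the following is their theorem.

\begin{corollary}\label{cor:poly}
Suppose a $k$-graph property $\bP$ is testable with at most $q_k(\alpha)$ queries. Then it has $(n,\alpha,\beta)$-estimators whose number of queries is, for fixed $k$, polynomial in $q_k(\beta/10)$ and $1/\beta$.
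\end{corollary}
\begin{proof}
Let $\gamma:=\beta/10$. We may assume that $\bP$ has an $n$-vertex member, as otherwise we always reject. Take the majority of $O(\log(1/\gamma))$ runs of an $(n,\gamma)$-tester and argue as in Proposition~\ref{prop:cont}. This gives $k\leq q=O(q_k(\gamma)\log(1/\gamma))$ and a $[0,1]$-valued function, whose mean under $\sigma_q(G)$ we call $\rej(G)$. For $n$-vertex $G$, we have $\rej(G)\leq\gamma$ if $G\in\bP$, and $\rej(G)\geq1-\gamma$ if $G$ is $\gamma$-far from $\bP$. Let $m:=m_0(k,q,2,\gamma)$. If $n<m$, we read all of the input $H$, so suppose $n\geq m$.

For $U\sub V$ with $|U|\geq q$, let $\val(U)$ be the minimum of $\dist(H[U],G)+\rej(G)$ over all $k$-graphs $G$ on $U$. Then $\val(V)$ is within $\gamma$ of the distance from $H$ to $\bP$. For the upper bound, take a nearest $G\in\bP$. For the lower bound, note that every $G$ is $\gamma$-close to $\bP$ or has $\rej(G)\geq1-\gamma$.

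The minimized quantity is the average, over all $q$-sets $Q\sub U$, of a fixed $[0,2]$-valued function of $(Q,G[Q])$. So for a uniformly random $m$-set $M$ we have
\[
\E\val(M)\leq\val(V)\leq\E\val(M)+2\gamma.
\]
The first inequality follows by restricting a minimizer on $V$ to $M$. The second is Lemma~\ref{lem:glue}, with $\xi$ a minimizer on $M$. Now average $O(\gamma^{-2})$ independent copies of $\val(M)$, each of which costs $\binom mk$ queries. With probability at least $2/3$, the result is within $4\gamma<\beta/2$ of the distance from $H$ to $\bP$. We accept if and only if it is at most $\alpha-\beta/2$.
\end{proof}

\end{document}
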